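\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Lem]{Definition}
\newtheorem{Exam}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem*{notation}{Notation}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\s{\sigma}
\def\NN{\mathcal N}
\def\Bx{\mathrm{Box}}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

\title[Universality of Nash modifications]{Logarithmic Jacobian ideals, quasi-ordinary hypersurfaces and universality of Nash modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nash modification, logarithmic Jacobian ideal, toric singularities, quasi-ordinary singularities, universality}
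\subjclass[2000]{Primary 14E15; Secondary 14M25, 32S25}

\begin{abstract}
The normalized Nash modification of a toric or of an irreducible quasi-ordinary hypersurface singularity is determined by its logarithmic Jacobian ideal. It is known that its iteration may return to the initial singularity. We show that it may also create new singularities without any bound. For every $r$ we construct a single quasi-ordinary hypersurface such that each normal toric singularity whose cone has at most $r$ facets occurs, up to a smooth factor, on infinitely many of its iterated normalized Nash modifications. This includes all normal quasi-ordinary singularities of dimension at most $r$. We also give an explicit toric fivefold which produces all the singularities $A_k$.
\end{abstract}

\maketitle

\section*{Introduction}

The Nash modification of a complex variety $Y$ is the closure of the graph of its Gauss map. We write $\NN(Y)$ for its normalization, and we call the sequence of iterates $\NN^n(Y)$ the \emph{Nash tower} of $Y$. Semple \cite{Semple} and Nash asked whether iterated Nash modifications resolve singularities. Gonz\'alez-Sprinberg introduced the normalized form of the question and answered it for toric surfaces \cite{GS}. Building on work of Hironaka \cite{Hi}, Spivakovsky proved that the Nash tower of every surface reaches a smooth surface \cite{Sp}.

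For toric varieties the question is combinatorial, since one blows up a monomial ideal, the \emph{logarithmic Jacobian ideal} (see \cite{GS,LR,GT}). Gonz\'alez P\'erez studies in \cite{GP} the corresponding ideal of an irreducible quasi-ordinary hypersurface. He compares it with the Jacobian ideal, and deduces a description of the first normalized Nash modification of a quasi-ordinary surface. Our subject is the whole tower, in arbitrary dimension.

The Nash tower of a toric variety can be infinite for two reasons, as was pointed out in \cite{ALPPT} (see also \cite[\S 2]{CDLL3}). A chart may reappear after some steps, or there may be an infinite sequence of different charts. Castillo, Duarte, Leyton-\'Alvarez and Liendo discovered that the first possibility is realized: there is a singular toric fourfold which is isomorphic to a chart of its own Nash modification \cite{CDLL1}. Further cycles are given in \cite{CDLL2,CDLL3,LPR}. To our knowledge, all the counterexamples in the literature are established by exhibiting a cycle. In the computation which led to the fourfold, the singular charts settle into $34$ isomorphism types \cite[\S 3]{CDLL1}. This leaves room for a weak positive answer to the question of Semple and Nash, namely that the tower of a given toric or quasi-ordinary singularity contains only finitely many singularities, or at least that their multiplicities are bounded.

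We show that these weak statements are false, and that one tower can generate entire classes of singularities. Let us say that a germ $(W,0)$ \emph{occurs} on $Y$ if some germ of $Y$ is isomorphic to $(W,0)\times(\C^j,0)$, for some $j\geq0$. Our main result is Theorem \ref{th:main}:

\begin{quote}\emph{For every $r\geq 1$ there exists an irreducible quasi-ordinary hypersurface $S_r$, with smooth normalization, such that every normal toric singularity whose cone has at most $r$ facets occurs on $\NN^n(S_r)$ for infinitely many $n$. There is also a normal affine toric variety with this property.}
\end{quote}

\noindent
The point is that $S_r$ does not depend on the singularity. Thus the tower of $S_r$ contains the quotients of $\C^r$ by all finite abelian groups, and the tower of $S_2$ contains all Hirzebruch--Jung surface singularities. In particular, multiplicity, embedding dimension and Gorenstein index are unbounded along a fixed Nash tower (Corollary \ref{cor:unbounded}). Infinitely many singularities appear already in dimension five: Theorem \ref{th:five} gives an explicit toric fivefold whose tower contains $A_k$ for all $k$. The statement is in the spirit of Vakil's ``Murphy's law'' \cite{Vakil}, although the method is unrelated.

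The proof rests on a competition between two rates. Consider a hypersurface $xy=X^h$ over a toric base, where $X^h$ is a monomial. A suitable chart of its normalized Nash modification is of a similar form, with $h$ divided by $2$, up to rounding. For $A_k$ singularities this halving is classical (see \cite{GS,ALPPT}). On the other hand, we observe that each turn of the cycle of \cite{CDLL1} multiplies the exponents of a fixed monomial by roughly $\lambda=2.349\ldots$ Since $\lambda>2$, exponents grow while the base follows the cycle, and they decrease once it leaves the cycle. By coupling several copies of the cycle we are able to prescribe the differences between the exponents in a system $x_jy_j=X^{h_j}$. Three more modifications turn these differences into the equations of an arbitrary cone.

Section \ref{sec:nash} recalls the Nash fan and proves the halving property. In Section \ref{sec:qo} we obtain any given toric singularity from a system $x_jy_j=X^{h_j}$, and from a quasi-ordinary hypersurface. Section \ref{sec:clock} is devoted to the cycle and to the fivefold. The main theorem is proved in Section \ref{sec:univ}, and Section \ref{sec:app} draws some consequences. All the computations can be checked by hand.

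\begin{notation} $\,$

\noindent $\bullet$ A \emph{cone} $\s$ is a strictly convex rational polyhedral cone, considered with the lattice $N$ of integral points of its linear span. Isomorphisms of cones respect these lattices.

\noindent $\bullet$ Elements of the dual lattice $M$, and of $M_\R$, are viewed as functions on $\s$. We set $\Gamma_\s=\s^\vee\cap M$ and $Z_\s=\mathrm{Spec}\,\C[\Gamma_\s]$. The toric singularity of $\s$ is the germ $(Z_\s,0)$ at the closed orbit.
\end{notation}

\section{On the normalized Nash modification of a toric variety}\label{sec:nash}

\subsection{The Nash fan}

A \emph{frame} of a cone $\s$ is a subset $B\subset\Gamma_\s$ which is a basis of $M_\Q$. We put $\beta(B)=\sum_{e\in B}e$. We say that $e\in B$ \emph{appears} in $x\in M$ if its coefficient in the expansion of $x$ is nonzero. The logarithmic Jacobian ideal $\mathcal J_{\log}(Z_\s)$ is generated by the monomials $X^{\beta(B)}$, for $B$ running through the frames of $\s$.

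\begin{Pro}[see \cite{GS,LR,GT} and {\cite[\S 1]{GP}}]\label{pro:nash}
The variety $\NN(Z_\s)$ is the normalized blow up of $\mathcal J_{\log}(Z_\s)$.
\end{Pro}

Hence $\NN(Z_\s)$ is defined by the normal fan of the Newton polyhedron of this ideal, which we call the \emph{Nash fan} of $\s$. It consists of the faces of the cones
\[
\s(B)=\{v\in\s\mid \beta(B)(v)\leq\beta(B')(v)\text{ for every frame }B'\}.
\]
The following exchange criterion is well known (see \cite[\S 1]{CDLL1}).

\begin{Lem}\label{lem:exchange}
A point $v\in\s$ lies in $\s(B)$ if and only if $x(v)\geq e(v)$ whenever $x\in\Gamma_\s$ and $e\in B$ appears in $x$. It is enough to consider the elements $x$ of a generating set of $\Gamma_\s$.
\end{Lem}
\begin{proof}
If $e$ appears in $x$, then replacing $e$ by $x$ gives a frame, so the condition is necessary. Conversely, let $B'$ be a frame. A nonzero term in the expansion of the determinant of $B'$ with respect to $B$ gives a bijection $\pi:B'\to B$ such that $\pi(x)$ appears in $x$. We add the inequalities $x(v)\geq\pi(x)(v)$. For the last assertion, notice that an element which appears in a sum appears in one of its terms.
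\end{proof}

\begin{Defi}
We write $\s\to\tau$ if $\tau$ is isomorphic to a cone, of any dimension, of the Nash fan of $\s$. We write $\s\xrightarrow{n}\tau$ for a chain of $n\geq1$ such arrows.
\end{Defi}

\begin{Rem}\label{rem:arrow}
If $\s\xrightarrow{n}\tau$, then the same holds for every face of $\tau$. The operation $\NN$ commutes with restriction to open sets and with products by a torus. Therefore $\s\xrightarrow{n}\tau$ implies that the product of $Z_\tau$ by a torus is an open subset of $\NN^n(Z_\s)$. In particular, $(Z_\tau,0)$ occurs on $\NN^n(Z_\s)$.
\end{Rem}

\subsection{Heights and boxes}

A \emph{height} on $\s$ is a function $h$ which is the minimum of finitely many elements of $\s^\vee\cap M_\Q$. It is the support function of the rational polyhedron
\[
P(h)=\{x\in M_\R\mid x\geq h\text{ on }\s\},
\]
and we have $P(h+h')=P(h)+P(h')$. The \emph{rounding} of $h$ is
\[
\up h(v)=\min\{x(v)\mid x\in P(h)\cap M\}.
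\]
This is the support function of the integer hull of $P(h)$, so it is the minimum of finitely many elements of $\Gamma_\s$.

Let $B$ be a frame. Any element of $M_\R$ can be moved into $M$ by adding a vector $\sum_{e\in B}\theta_ee$ with $0\leq\theta_e<1$. It follows that
\begin{equation}\label{eq:round}
h\leq\up h\leq h+\beta(B).
\end{equation}
If $h'$ and $h''$ are heights on $\s'$ and $\s''$, then $P(h'+h'')=P(h')\times P(h'')$. Thus on $\s'\times\s''$ we have
\begin{equation}\label{eq:add}
\up{h'+h''}=\up{h'}+\up{h''}.
\end{equation}

\begin{Defi}
The \emph{box} over $\s$ with heights $h=(h_1,\dots,h_k)$ is the cone
\[
\Bx(\s;h)=\{(v,t)\in\s\times\R^k\mid 0\leq t_j\leq h_j(v)\text{ for all }j\},
\]
with the lattice induced by $N\times\Z^k$. We put $\up h=(\up{h_1},\dots,\up{h_k})$.
\end{Defi}

A linear form $y=x+\sum_jk_jt_j$, with $x\in M$ and $k_j\in\Z$, is nonnegative on $\Bx(\s;h)$ if and only if
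\begin{equation}\label{eq:dual}
x\geq\sum_{k_j<0}|k_j|\,h_j\quad\text{on }\s.
\end{equation}
In particular, if the $h_j$ are nonzero elements of $\Gamma_\s$, then the semigroup of the box is generated by $\Gamma_\s$ and the forms $t_j$ and $h_j-t_j$. Its toric variety is then defined in $Z_\s\times\C^{2k}$ by the equations $x_jy_j=X^{h_j}$.

\begin{Pro}\label{pro:half}
Let $\s=\prod_{i\in I}\s_i$ be a finite product of nonzero cones, and let $B_i$ be a frame of $\s_i$. For $j=1,\dots,k$, let $h_j$ be a height which depends only on the factors indexed by a nonempty set $I_j\subset I$. Assume that
\[
h_j\geq3\beta_j,\quad\text{where }\beta_j=\sum_{i\in I_j}\beta(B_i).
\]
Then every cone $\rho$ with $\Bx(\s;h)\subset\rho\subset\Bx(\s;\up h)$ satisfies
\[
\rho\to\Bx\Big(\prod_{i\in I}\s_i(B_i);\ \tfrac12\up h\Big).
\]
\end{Pro}
\begin{proof}
The union $B$ of the $B_i$ and of $\{t_1,\dots,t_k\}$ is a frame of $\rho$. We show that $\rho(B)$ is the box in the conclusion. The semigroup $\Gamma_\rho$ contains the $\Gamma_{\s_i}$, and also $x-t_j$ for every $x\in P(h_j)\cap M$. By Lemma \ref{lem:exchange}, the cone $\rho(B)$ is contained in that box.

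Conversely, fix a point of that box and evaluate all functions at it. By \eqref{eq:round} and \eqref{eq:add} we have $t_j\leq\frac12(h_j+\beta_j)\leq\frac23h_j$. Hence the point lies in $\rho$, and
\begin{equation}\label{eq:gap}
h_j-t_j\geq\beta_j,\qquad 2(h_j-t_j)\geq t_j.
\end{equation}
Take $y=x+\sum k_jt_j\in\Gamma_\rho$ and put $J=\{j\mid k_j<0\}$. Then \eqref{eq:dual} holds, so
\begin{equation}\label{eq:y}
y\geq\sum_{j\in J}|k_j|(h_j-t_j)+\sum_{j\notin J}k_jt_j .
\end{equation}
We must check that $y\geq e$ for each $e\in B$ which appears in $y$.

$\bullet$ Let $e\in B_i$. If $i\in I_j$ for some $j\in J$, then $y\geq\beta_j\geq e$. Otherwise, write $x=x_i+x'$, where $x_i$ is the component of $x$ on the factor $\s_i$. We restrict \eqref{eq:dual} to $\s_i$ and to the product of the other factors. This shows that $x_i\in\Gamma_{\s_i}$ and that $x'$ satisfies \eqref{eq:dual}. Therefore $y\geq x_i\geq e$, by Lemma \ref{lem:exchange}.

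$\bullet$ Let $e=t_j$, with $k_j>0$ or $k_j\leq-2$. Then $y\geq t_j$ by \eqref{eq:gap} and \eqref{eq:y}.

$\bullet$ Let $e=t_j$, with $k_j=-1$, and put $J'=J\setminus\{j\}$. By \eqref{eq:dual} we can write $x=p+\sum_{l\in J'}|k_l|p_l$, with $p\in P(h_j)$ and $p_l\in P(h_l)$. The components of $p_l$ outside $I_l$ are nonnegative, so we may transfer them to $p$. After this, the components of $p$ outside $\bigcup_{l\in J'}I_l$ are integral. Rounding the other components gives $\up{h_j}\leq p+\sum_{l\in J'}\beta_l$. We conclude that
\[
y\geq p-t_j+\sum_{l\in J'}(h_l-t_l)\geq\up{h_j}-t_j\geq t_j.\qedhere
\]
\end{proof}

\subsection{Iteration}

\begin{Defi}
A \emph{run} of length $T$ is a sequence of nonzero cones $\s_0,\dots,\s_T$, with frames $B_n$ of $\s_n$ for $n<T$, such that $\s_{n+1}$ is a face of $\s_n(B_n)$. The \emph{transforms} of a height $h$ on $\s_0$ are
\[
h^{(0)}=h,\qquad h^{(n+1)}=\tfrac12\up{h^{(n)}}\big|_{\s_{n+1}},
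\]
the rounding being taken on $\s_n$. The height $h$ is \emph{tall} along the run if $h^{(n)}\geq3\beta(B_n)$ on $\s_n$ for every $n<T$.
\end{Defi}

By \eqref{eq:round}, on $\s_n$ we have
\begin{equation}\label{eq:error}
h\leq2^nh^{(n)}\leq h+\sum_{l<n}2^l\beta(B_l).
\end{equation}
By Lemma \ref{lem:exchange}, a product of runs of the same length is a run. By \eqref{eq:add}, a sum of heights defined on different factors is transformed term by term, and it is tall if its terms are tall. A box over a face of $\s$ is a face of the box over $\s$. Hence Proposition \ref{pro:half} gives the following result.

\begin{Cor}\label{cor:run}
Let $\s_0,\dots,\s_T$ be a product of finitely many runs. Suppose that each $h_j$ is a tall height along the product of some of these runs. Then $\Bx(\s_0;h)\xrightarrow{T}\Bx(\s_T;h^{(T)})$.
\end{Cor}

\begin{Exam}\label{ex:ray}
The ray $\R_{\geq0}$, with coordinate $a$ and frame $\{a\}$, defines a constant run. If $h=\xi a$, then $\up{h^{(n)}}=\up{\xi/2^n}\,a$. This height is tall along the run of length $T$ if $\xi/2^T\geq3$. The toric singularity of $\Bx(\R_{\geq0};(k+1)a)$ is $A_k$.
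\end{Exam}

\section{Toric singularities obtained from quasi-ordinary hypersurfaces}\label{sec:qo}

\subsection{Boxes over an orthant}

\begin{Lem}\label{lem:present}
Let $\kappa\neq0$ be a cone with at most $r$ facets. There exist integral linear forms $d_1,\dots,d_r$ on $\R^{2r}$ such that $\kappa$ is isomorphic to a face of
\[
\{a\in\R^{2r}_{\geq0}\mid d_1(a)=\dots=d_r(a)=0\}.
\]
\end{Lem}
\begin{proof}
The primitive inner normals to the facets, repeated if necessary, embed the lattice $N$ of $\kappa$ in $\Z^r$, and $\kappa=N_\R\cap\R^r_{\geq0}$. By the Smith normal form, there are integral linear forms $\psi_j$ and integers $\delta_j\geq0$ such that
\[
N=\{u\in\Z^r\mid\psi_j(u)\in\delta_j\Z\text{ for }j=1,\dots,r\}.
\]
If $\delta_j>0$ we may take the coefficients of $\psi_j$ nonnegative. Put $a=(u,w)$ and $d_j=\psi_j(u)-\delta_jw_j$. The required face is defined by $w_j=0$ for the indices with $\delta_j=0$.
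\end{proof}

\begin{Pro}\label{pro:equations}
Let $\s$ be an orthant with coordinates $(a_1,\dots,a_k,c)$. Let $\varphi_0,\dots,\varphi_r$ be linear forms in $a_1,\dots,a_k$ with positive integer coefficients, and let $h_0,\dots,h_r$ be linear heights with $\up{h_j}=4(c+\varphi_j)$. If a cone $\rho$ satisfies $\Bx(\s;h)\subset\rho\subset\Bx(\s;\up h)$, then
\[
\rho\xrightarrow{3}\{a\in\R^k_{\geq0}\mid\varphi_0(a)=\dots=\varphi_r(a)\}.
\]
\end{Pro}
\begin{proof}
We use the frame of coordinates three times. The coefficients of the $h_j$ are greater than $3$, so Proposition \ref{pro:half} leads to the box with heights $2(c+\varphi_j)$.

Consider now a box over $\s$ whose heights $f_j$ are linear forms with positive integer coefficients. Its semigroup is generated by the coordinates and the forms $f_j-t_j$. By Lemma \ref{lem:exchange}, the cone associated with the frame of coordinates is defined inside the box by
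\[
2t_j\leq f_j,\qquad t_j\leq f_j-c,\qquad t_j\leq f_j-a_i .
\]
If $f_j=2(c+\varphi_j)$, the first inequalities imply the others, and we get the box with heights $c+\varphi_j$. If $f_j=c+\varphi_j$, we take the face on which the first two inequalities are equalities for every $j$. These equalities mean that $t_j=c=\varphi_j(a)$. The third inequality becomes $a_i\leq\varphi_j(a)$, which always holds. The projection to the coordinates $a$ identifies this face, and its lattice, with the cone in the statement.
\end{proof}

\subsection{Quasi-ordinary hypersurfaces}

A hypersurface germ is quasi-ordinary if it has an equation given by a Weierstrass polynomial whose discriminant is the product of a monomial and a unit (see \cite[\S 2]{GP}). Statements about the Nash tower of a germ refer to every sufficiently small representative.

\begin{The}\label{th:qo}
For every cone $\kappa\neq0$ there exists an irreducible quasi-ordinary hypersurface $S$, with smooth normalization, such that $(Z_\kappa,0)$ occurs on $\NN^4(S)$. Moreover, if $\kappa\xrightarrow{n}\tau$, then $(Z_\tau,0)$ occurs on $\NN^{n+4}(S)$.
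\end{The}
\begin{proof}
Take the forms $d_j$ of Lemma \ref{lem:present} and set $d_0=0$. Put $\varphi_j=d_j+E\sum a_i$, where the integer $E$ is so large that all the coefficients are positive. On the orthant $\s$ with coordinates $(a,c)$ we set
\[
\beta=c+\sum a_i,\qquad h_j=4(c+\varphi_j)-\tfrac12\beta .
\]
Choose successively odd integers $n_0,\dots,n_r\geq3$ such that the integral forms $\gamma_j=(n_j-1)h_j$ satisfy $\gamma_0\leq\dots\leq\gamma_r$, and such that
\begin{equation}\label{eq:nj}
\sum_{l<j}\up{h_l}\leq\tfrac12(n_j-1)\beta .
\end{equation}
We view the $\gamma_j$ as exponents in variables $X=(X_1,\dots,X_{2r+1})$, and we define
\[
\zeta=\sum_{j=0}^rX^{\gamma_j}\,W_0W_1\cdots W_j,\qquad W_j=Y_j^{1/n_j}.
\]
The difference of two conjugates of $\zeta$ over $\C\{X,Y\}$ is a unit times the term of index $j$, where $j$ is the first index at which the chosen roots $W_j$ differ. Hence $\zeta$ has $n_0\cdots n_r$ distinct conjugates. It parametrizes an irreducible quasi-ordinary hypersurface $S$, whose normalization is the smooth germ with coordinates $(X,W)$.

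The Gauss map of $S$ has homogeneous coordinates $1$, $\partial\zeta/\partial X_i$ and $\partial\zeta/\partial Y_j$. The functions $\partial\zeta/\partial X_i$ are holomorphic in $(X,W)$, while $\partial\zeta/\partial Y_j$ is a unit times
\[
X^{\gamma_j}W_0\cdots W_{j-1}W_j^{1-n_j}.
\]
Thus $\NN(S)$ is the normalized blow up of the fractional ideal generated by $1$ and these monomials. (Up to a monomial factor, this is the logarithmic Jacobian ideal of $S$ described in \cite[\S 3]{GP}.) It is a toric modification of an affine space, restricted over a neighborhood of the origin. Its fan contains the cone on which the generator $1$ has minimal weight, namely
\[
\rho=\Big\{(v,t)\in\s\times\R^{r+1}_{\geq0}\ \Big|\ t_j\leq h_j(v)+\frac{t_0+\dots+t_{j-1}}{n_j-1}\text{ for all }j\Big\}.
\]
We have $\Bx(\s;h)\subset\rho$. Induction on $j$ and \eqref{eq:nj} give $\rho\subset\Bx(\s;\up h)$. Hence $\rho\xrightarrow{3}\kappa$, by Proposition \ref{pro:equations}. Every orbit of a toric modification of an affine space meets the preimage of every neighborhood of the origin. The assertions now follow from Remark \ref{rem:arrow}.
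\end{proof}

\section{The periodic cone and its rate of contraction}\label{sec:clock}

\subsection{The cycle}

We recall the example of \cite{CDLL1} in convenient coordinates, with a verification. Let $\omega\subset\R^4$ be the cone spanned by
\begin{equation}\label{eq:rays}
\begin{gathered}
(0,1,0,0),\quad(1,0,1,0),\quad(1,0,0,1),\\
(1,0,0,2),\quad(0,2,3,0),\quad(0,1,0,3).
\end{gathered}
\end{equation}
Let $B=\{e_1,\dots,e_4\}$ be the canonical basis of $M=\Z^4$, and put
\[
e_5=(-1,0,1,1),\quad e_6=(1,2,-1,0),\quad e_7=(2,3,-2,-1).
\]
The vectors $e_1,\dots,e_7$ are called $h_1,h_2,h_3,h_5,h_6,h_7,h_4$ in \cite{CDLL1}. We consider the following automorphisms of $M$, acting on column vectors:
\[
V=\begin{pmatrix}2&2&3&2\\3&2&3&3\\-2&-1&-2&-2\\-1&0&-1&0\end{pmatrix},\qquad U=V^{-1}.
\]

\begin{Pro}[see {\cite[\S 2]{CDLL1}}]\label{pro:cycle}
The vectors $e_1,\dots,e_7$ generate $\Gamma_\omega$, and $\omega(B)^\vee=U(\omega^\vee)$.
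\end{Pro}
\begin{proof}
These vectors are nonnegative on \eqref{eq:rays}. Take $x\in\Gamma_\omega$. If $x_1<0$, then $x+x_1e_5\in\Z^4_{\geq0}$. If $x_1\geq0>x_4$, we replace $x$ by $x+x_4e_7$, which still lies in $\Gamma_\omega$. We are reduced to the case $x_1,x_2,x_4\geq0$ and $x_3=-l<0$. Then $x_1\geq l$ and $2x_2\geq3l$. Subtracting $\lfloor l/2\rfloor(e_4+e_7)$, and also $e_6$ if $l$ is odd, we reach $\Z^4_{\geq0}$.

By Lemma \ref{lem:exchange}, the cone $\omega(B)^\vee$ is spanned by $B$ and ten differences. Seven of these fourteen vectors are
\[
e_5-e_4,\quad e_7-e_2,\quad e_7-e_4,\quad e_5-e_3,\quad e_7-e_3,\quad e_6-e_2,\quad e_1,
\]
and $V$ maps them to $e_1,\dots,e_7$. The others are
\[
e_2,\quad e_3,\quad e_4,\quad e_5-e_1,\quad e_6-e_1,\quad e_6-e_3,\quad e_7-e_1,
\]
with images $e_1+e_6$, $e_1+e_7$, $e_4+e_7$, $e_1+e_4$, $e_1+e_2+e_4$, $e_2+e_4$, $e_1+e_5$.
\end{proof}

Let $\omega_n$ be the dual of $U^n(\omega^\vee)$, with frame $B_n=U^nB$. By Proposition \ref{pro:cycle} we have $\omega_{n+1}=\omega_n(B_n)$. We fix from now on the vector
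\[
m=(15,21,-11,-2),\quad\text{for which}\quad Vm=(35,48,-25,-4).
\]

\begin{Lem}\label{lem:rate}
On $\omega_n$ we have $\beta(B_n)\leq U^nm\leq(4/9)^n\,m$.
\end{Lem}
\begin{proof}
The values on the vectors \eqref{eq:rays} are
\[
\begin{array}{c|cccccc}
\beta(B)&1&2&2&3&5&4\\
m&21&4&13&11&9&15\\
Vm&48&10&31&27&21&36
\end{array}
\]
Thus $\beta(B)\leq m\leq\frac49Vm$ on $\omega$. Applying $U^n$, we get $\beta(B_n)\leq U^nm\leq\frac49U^{n-1}m$ on $\omega_n$. The cones $\omega_n$ are nested, so the result follows by induction.
\end{proof}

\subsection{Clocks}

Let $v_0=(0,1,0,0)$, viewed as a linear form on $M$. The vector $v_p=v_0\circ V^p$ is the primitive generator of an edge of $\omega_p$. By Lemma \ref{lem:rate},
\begin{equation}\label{eq:mu}
\mu_p:=m(v_p)\geq(9/4)^p .
\end{equation}

\begin{Defi}
Let $1\leq p\leq T$. The \emph{clock} of length $T$ \emph{stopped at} $p$ is the run which is equal to $(\omega_n,B_n)$ for $n<p$, and to the constant run on the ray $\R_{\geq0}v_p$ for $n\geq p$.
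\end{Defi}

If $a$ is the coordinate on this ray, then $m$ restricts to $\mu_pa$.

\begin{Lem}\label{lem:clocks}
Consider a product of clocks of length $T$ whose stopping times $p$ all satisfy $\mu_p\geq2^T$. Let $\underline m$ be the sum of the copies of $m$ on the factors. Then every height $h\geq3\underline m$ is tall, and on the last cone we have
\[
h\leq2^Th^{(T)}\leq h+10\,\underline m .
\]
\end{Lem}
\begin{proof}
On one clock we have $2^n\beta(B_n)\leq(8/9)^nm$ for $n<p$, and $2^na\leq2^{n-T}m$ for $p\leq n<T$. Each of these terms is at most $m$, and their sum is at most $10m$. We apply \eqref{eq:error}.
\end{proof}

The next proof is modelled on the classical argument concerning the leading digits of the powers of an integer.

\begin{Lem}\label{lem:digits}
Let $k\geq4$ be an integer. Say that $T$ is \emph{$k$-admissible} if there is a clock of length $T$ along which $h=3m$ is tall and $\up{h^{(T)}}=ka$. There exists $\Delta>0$ such that $[x,x+\Delta]$ contains a $k$-admissible integer for all large $x$.
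\end{Lem}
\begin{proof}
The characteristic polynomial of $V$ is $z^4-2z^3-z^2+1$. It has a real root $\lambda>2$. On the unit circle we have $|z^4-2z^3-z^2|=|z-\bar z-2|\geq2$. By Rouch\'e's theorem, the other three roots lie in the open unit disc. Hence $v_p=\lambda^pw+o(1)$ for some vector $w$. This vector belongs to all the $\omega_n$, and $m(w)>0$ by \eqref{eq:mu}.

Along the run $(\omega_n,B_n)$, put $\epsilon_n=\up{h^{(n)}}-h^{(n)}$. This function on $\omega_n$ is continuous and homogeneous, and $0\leq2^n\epsilon_n\leq(8/9)^nm$. We set
\[
H_p=2^ph^{(p)}(v_p)=3m(v_p)+\sum_{n<p}2^n\epsilon_n(v_p).
\]
By dominated convergence, $\lambda^{-p}H_p$ tends to $\theta=3m(w)+\sum_n2^n\epsilon_n(w)>0$.

The number $\log_2\lambda$ is irrational, since $\lambda$ is an algebraic unit. So the sequence $\log_2\theta+p\log_2\lambda$ visits every open interval of $\R/\Z$ with bounded gaps. Therefore, for $p$ in a set with bounded gaps, there is an integer $T$ such that
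\[
k-1<H_p/2^T<k .
\]
We have $T=p\log_2\lambda+O(1)$. Hence these integers $T$ also have bounded gaps, and $T>p$ when $p$ is large. Take the clock of length $T$ stopped at $p$. The condition of tallness holds for $n<p$ by \eqref{eq:error} and Lemma \ref{lem:rate}. Example \ref{ex:ray} gives it for $n\geq p$, and shows that $\up{h^{(T)}}=ka$.
\end{proof}

\begin{The}\label{th:five}
Let $Y\subset Z_\omega\times\C^2$ be the normal toric fivefold defined by $xy=X^{3m}$. For every $k\geq1$, the singularity $A_k$ occurs on $\NN^n(Y)$ for infinitely many $n$.
\end{The}
\begin{proof}
The cone of $Y$ is $\Bx(\omega;3m)$. Let $T$ be $(2k+2)$-admissible. Then $(3m)^{(T)}\geq3a$, so the height remains tall for one more step. Corollary \ref{cor:run} gives $\Bx(\omega;3m)\xrightarrow{T+1}\Bx(\R_{\geq0};(k+1)a)$.
\end{proof}

\section{Construction of a universal cone}\label{sec:univ}

Lemma \ref{lem:digits} allows us to prescribe one exponent. In order to apply Proposition \ref{pro:equations} we must control many exponents of the same variable. We shall produce a cone over a large cube, and read these exponents from the coordinates of a point of the cube.

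\subsection{Cones over cubes}

If $Q\subset\R^q$ is a rational polytope of dimension $q$, we denote by $\widehat Q$ the cone over $\{1\}\times Q$, with lattice $\Z^{1+q}$. We identify homogeneous functions on $\widehat Q$ with functions on $Q$. Then $\Gamma_{\widehat Q}$ is the set of affine functions with integer coefficients which are nonnegative on $Q$. The coordinates on $\R^q$ are $b_1,\dots,b_q$, and cubes have edges parallel to the axes.

\begin{Lem}\label{lem:cube}
Let $s\geq1$, let $Q$ be a rational cube of side $\ell\geq50\cdot24^s$, and let $z^*\in Q$. There is a run of length $s$ from $\widehat Q$ to the ray through a point $(1,z)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $z\in\frac12\Z^q$ and $|z_j-z^*_j|\leq2^{1-s}\ell$ for all $j$;
\item for $n<s$, the $n$th cone is of the form $\widehat{Q_n}$, and the sum of the elements of its frame is at most $2q\ell$ on $Q_n$.
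\end{enumerate}
\end{Lem}
\begin{proof}
Say that a polytope $P$ is \emph{$\delta$-close} to the cube $C=\prod[o_j,o_j+L]$ if
\[
\prod[o_j+\delta,o_j+L-\delta]\subset P\subset\prod[o_j-\delta,o_j+L+\delta].
\]
Suppose that this holds, with $\delta\geq1$ and $L\geq50\delta$. Let $C'$ be one of the $2^q$ cubes obtained by bisecting the edges of $C$. We construct a cone $\widehat{P'}$ of the Nash fan of $\widehat P$ such that $P'$ is $12\delta$-close to $C'$ and has a vertex in $\frac12\Z^q$.

Changing signs of coordinates, we may assume that $C'=\prod[o_j,o_j+L/2]$. Put
\[
\alpha_j=\lfloor\min\nolimits_Pb_j\rfloor,\quad\alpha'_j=\up{\max\nolimits_Pb_j},\quad z_j=\tfrac12(\alpha_j+\alpha'_j),\quad y_j=b_j-\alpha_j .
\]
Then $|\alpha_j-o_j|\leq2\delta$ and $|z_j-o_j-L/2|\leq2\delta$. Let $\widehat{P'}$ be the cone associated with the frame $\{1,y_1,\dots,y_q\}$. It is enough to prove that
\begin{equation}\label{eq:sandwich}
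\prod[o_j+12\delta,z_j]\subset P'\subset\prod[\alpha_j,z_j],
\end{equation}
since then $z$ is a vertex of $P'$. The second inclusion holds because $\alpha_j'-b_j\geq y_j$ on $P'$, by Lemma \ref{lem:exchange}.

Take a point $b$ in the left-hand side of \eqref{eq:sandwich}. It lies in $P$. Let $f\in\Gamma_{\widehat P}$ be nonzero, with linear part $\sum k_jb_j$. We check that $f(b)\geq1$, and that $f(b)\geq y_j(b)$ whenever $k_j\neq0$. This is clear if $f$ is constant. If its linear part is $\pm b_j$, then $f\geq y_j$ or $f\geq\alpha'_j-b_j$, and $\alpha'_j-b_j\geq y_j(b)\geq1$.

Suppose finally that $\sum|k_j|\geq2$. Since $b_j-o_j\leq L/2+2\delta$, the distance from $b_j$ to each end of $[o_j+\delta,o_j+L-\delta]$ is at least $\eta_j=b_j-o_j-5\delta$. The function $f$ is nonnegative on the product of these intervals, so $f(b)\geq\sum|k_j|\eta_j$. We have $\eta_j\geq7\delta$ and $\eta_j\geq y_j(b)-7\delta$, and the required inequalities follow. This proves \eqref{eq:sandwich}.

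We apply this construction $s$ times, starting with $P=C=Q$ and $\delta=1$, and always keeping a cube which contains $z^*$. After $n$ steps we have $L=2^{-n}\ell$ and $\delta=12^n$, so $L\geq50\delta$. At the last step we pass to the ray of the vertex $z$. Then $|z_j-z_j^*|\leq2^{-s}\ell+12^s\leq2^{1-s}\ell$. For (b), notice that $Q_n\subset Q$, hence $1+\sum y_j\leq1+q(\ell+1)\leq2q\ell$ on $Q_n$.
\end{proof}

\subsection{Blocks}

\begin{Defi}
A \emph{block} of size $q$ is the product $\omega^{q+1}$ together with the heights
\[
f_j=3(m_0+m_j),\qquad g_j=f_j+61\min(m_0,m_j),\qquad j=1,\dots,q,
\]
where $m_0,\dots,m_q$ are the copies of $m$ on the factors.
\end{Defi}

The heights $g_j$ serve to cut out a cube, and the heights $f_j$ record the position of a point in it.

\begin{Pro}\label{pro:block}
Let $D_0,\ell_0\geq1$. For arbitrarily large integers $T_1$, there is a product of $q+1$ clocks of length $T_1$ with the following properties.
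\begin{enumerate}[label=(\alph*)]
\item The heights $f_j$ and $g_j$ are tall along the product of the clocks of indices $0$ and $j$.
\item The cone $\Bx(\R^{q+1}_{\geq0};g^{(T_1)})$ has a face isomorphic to $\widehat Q$, where $Q=J^q$ for an interval $J$ of length $\ell\geq\ell_0$.
\item On this face, $f_j^{(T_1)}$ is the affine function $A+Db_j$ on $Q$. The numbers $A$ and $D$ do not depend on $j$, we have $D\geq D_0$, and $A+Db_j\geq D\ell/20$ on $Q$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $p$ be a large integer, and define $T_1$ by the condition
\[
D_0\leq\nu<2D_0,\qquad\text{where }\nu=\mu_p/2^{T_1}.
\]
By \eqref{eq:mu} we have $T_1\geq p$. We stop the clocks $1,\dots,q$ at $p$, and the clock $0$ at $T_1$. The number $K=\mu_{T_1}/2^{T_1}\geq(9/8)^{T_1}$ tends to infinity with $p$, while $\nu$ remains bounded.

Let $(a,b_1,\dots,b_q)$ be the coordinates on the last cone, so that $m_0=2^{T_1}Ka$ and $m_j=2^{T_1}\nu b_j$. Lemma \ref{lem:clocks} gives (a), and also
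\[
f_j^{(T_1)}=A'a+D'b_j,\qquad A'\geq3K,\quad3\nu\leq D'\leq13\nu .
\]
By symmetry, $A'$ and $D'$ do not depend on $j$, and $g_j^{(T_1)}=G(a,b_j)$ for a single function $G$. This function is a minimum of forms $\frac12(\alpha a+\gamma b)$, with $\alpha,\gamma\in\Z_{\geq0}$. Put $F(u)=K^{-1}G(1,Ku/\nu)$, for $u\geq0$. By Lemma \ref{lem:clocks},
\[
3(1+u)\leq F(u)-61\min(1,u)\leq13(1+u).
\]
We get $F(1)\geq67$, whereas $\frac23F(\frac12)+\frac13F(2)\leq\frac{200}3$. Hence $F$ is not affine on $[\frac12,2]$.

The function $F$ is concave and nonnegative, so its slopes on $[\frac14,\frac12]$ are at most $4F(\frac14)\leq126$. They are nonnegative multiples of $1/(2\nu)$, so there are at most $253\nu$ of them. Therefore some maximal interval on which $F$ is affine meets $[\frac14,\frac12]$ in length at least $1/(1012\nu)$. This interval is contained in $[0,2]$. Returning to $G$, we find a form $\frac12(\alpha a+\gamma b)\geq G$ which is equal to $G$ exactly on the cone over an interval $I$, with
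\[
\frac K{1012\,\nu^2}\leq|I|\leq\frac{2K}\nu .
\]

The equations $2t_j=\alpha a+\gamma b_j$, for $j=1,\dots,q$, define a face of the box. Forgetting the $t_j$ identifies it with the cone over $I^q$, whose lattice is formed by the integral points at which all the $\alpha a+\gamma b_j$ are even. A system of coordinates for this lattice is

\noindent - $\big(a,\ (b_j-\alpha a)/2\big)$, if $\gamma$ is odd;

\noindent - $(a/2,\ b_j)$, if $\gamma$ is even and $\alpha$ is odd;

\noindent - $(a,\ b_j)$, if $\alpha$ and $\gamma$ are even.

\noindent
In these coordinates the face has the form (b), and $f_j^{(T_1)}$ has the form (c). The pair $(\ell,D)$ is respectively $(|I|/2,2D')$, $(2|I|,D')$ or $(|I|,D')$. Thus $D\geq D_0$, and $\ell\geq\ell_0$ if $p$ is large. Finally $D\ell\leq2D'|I|\leq52K$, while $f_j^{(T_1)}\geq3K$ on $Q$.
\end{proof}

\subsection{The main theorem}

Fix $r\geq1$ and put $q=2r(r+1)$. We label the heights of a block of size $q$ by the pairs $(i,j)$, with $1\leq i\leq2r$ and $0\leq j\leq r$.

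\begin{Defi}
Consider the product of $2r$ blocks of size $q$ and of one further copy of $\omega$. Denote by $m_*$ the copy of $m$ on this last factor, and by $f^{[i]}_{ij}$ the height $f_{ij}$ of the $i$th block. The cone $\Sigma_r$ is the box over this product whose heights are all the heights $g$ of all the blocks, together with
\[
h_j=3m_*+\sum_{i=1}^{2r}f^{[i]}_{ij},\qquad j=0,\dots,r.
\]
\end{Defi}

The dimension of $\Sigma_r$ is $20r^3+20r^2+9r+5$.

\begin{Pro}\label{pro:univ}
If $\kappa\neq0$ is a cone with at most $r$ facets, then $\Sigma_r\xrightarrow{n}\kappa$ for infinitely many $n$.
\end{Pro}
\begin{proof}
Let $d_j=\sum_id_{ij}a_i$ be the forms given by Lemma \ref{lem:present}, and set $d_0=0$. Let $\Delta$ be given by Lemma \ref{lem:digits} for $k=4$. Put $R=100+8\max|d_{ij}|$, and fix an integer $s$ with $2^s>2^{\Delta+4}R$. We apply Proposition \ref{pro:block} with
\[
D_0=120\,q\,4^s,\qquad\ell_0=50\cdot24^s,
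\]
and with $T_1$ large. The inequalities
\begin{equation}\label{eq:L}
R\leq L\leq2^\Delta R,\qquad\text{where }L=D\ell/2^{s+s'},
\end{equation}
confine $s'$ to an interval of positive numbers of length $\Delta$. Hence we can choose an integer $s'$ satisfying \eqref{eq:L} such that $T=T_1+s+s'$ is $4$-admissible. During the first $T$ steps, the last factor follows the clock provided by Lemma \ref{lem:digits}. We denote its cones by $\tau_n$, and the coordinate on $\tau_T$ by $c$. We make the same choices in all the blocks.

\smallskip\noindent\textbf{Step 1. Producing the cubes.} During $T_1$ steps, each block follows the clocks of Proposition \ref{pro:block}. We apply Corollary \ref{cor:run}, and in each block we pass to the face $\widehat Q$. This gives
\[
\Sigma_r\xrightarrow{T_1}\Bx\big(\widehat Q^{\,2r}\times\tau_{T_1};\ h^{(T_1)}\big).
\]
The term of $h_j^{(T_1)}$ on the $i$th factor is $F_{ij}=A+Db_{ij}$.

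\smallskip\noindent\textbf{Step 2. Choosing a point.} The function $b\mapsto(A+Db)/2^{s+s'}$ maps $J$ onto an interval of length $L\geq R$, all of whose points are at least $L/20\geq5$. Let $E$ be an integer such that $4E$ is at distance at most $2$ from its midpoint. By the choice of $R$, there is a point $z^*\in Q$ such that, for all $i$ and $j$,
\[
(A+Dz^*_{ij})/2^{s+s'}=4(E+d_{ij})-\tfrac14 .
\]
In particular, the integers $E+d_{ij}$ are positive.

Each factor $\widehat Q$ now follows the run of Lemma \ref{lem:cube}, which ends at the ray through $(1,z)$. The heights $F_{ij}$ are tall along this run, because their transforms are at least $2^{-s}D\ell/20\geq6q\ell$. Put $\xi_{ij}=2^{-s'}F_{ij}^{(s)}(1,z)$. By \eqref{eq:error} and Lemma \ref{lem:cube},
\[
\Big|\xi_{ij}-4(E+d_{ij})+\tfrac14\Big|\leq\frac{2^{1-s}D\ell+2^{s+1}q\ell}{2^{s+s'}}\leq2^{2-s}L<\tfrac14 .
\]
In other words,
\begin{equation}\label{eq:xi}
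4(E+d_{ij})-\tfrac12<\xi_{ij}<4(E+d_{ij}).
\end{equation}

\smallskip\noindent\textbf{Step 3. Reading the exponents.} The primitive generator of the ray is $\varepsilon\cdot(1,z)$, where $\varepsilon\in\{1,2\}$ is the same in all the blocks. Let $a_i$ be the coordinate on the ray of the $i$th block. We follow the constant run for $s'$ more steps. By Example \ref{ex:ray} and \eqref{eq:xi}, the heights $F_{ij}$ remain tall, and
\[
\up{F_{ij}^{(s+s')}}=\up{\varepsilon\xi_{ij}}\,a_i=4\varepsilon(E+d_{ij})\,a_i .
\]
We apply Corollary \ref{cor:run} to the runs of Steps 2 and 3. After $T$ arrows in all, $\Sigma_r$ leads to a box over the orthant with coordinates $(a_1,\dots,a_{2r},c)$. Its heights are linear, and their roundings are
\[
4(c+\varphi_j),\qquad\text{where }\varphi_j=\varepsilon\sum_i(E+d_{ij})a_i .
\]
Since $\varphi_j-\varphi_0=\varepsilon d_j$, Proposition \ref{pro:equations} and Lemma \ref{lem:present} give $\Sigma_r\xrightarrow{T+3}\kappa$. The integer $T_1$ was arbitrarily large, and this ends the proof.
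\end{proof}

\begin{The}\label{th:main}
For every $r\geq1$ there exist a normal affine toric variety $Z_r$ and an irreducible quasi-ordinary hypersurface $S_r$, with smooth normalization, with the following property. Every normal toric singularity whose cone has at most $r$ facets occurs on $\NN^n(Z_r)$ and on $\NN^{n+4}(S_r)$ for infinitely many $n$.
\end{The}
\begin{proof}
Take $Z_r=Z_{\Sigma_r}$, and let $S_r$ be the hypersurface associated with $\Sigma_r$ by Theorem \ref{th:qo}. The result follows from Proposition \ref{pro:univ} and Remark \ref{rem:arrow}.
\end{proof}

\section{Some applications}\label{sec:app}

\begin{Cor}
Every normal quasi-ordinary singularity of dimension at most $r$ occurs on infinitely many terms of the Nash tower of $S_r$.
\end{Cor}
\begin{proof}
Such a singularity is the toric singularity of a simplicial cone (see \cite{PP}), and this cone has at most $r$ facets.
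\end{proof}

\begin{Cor}\label{cor:unbounded}
Along the Nash towers of $Z_2$ and of $S_2$, the multiplicity, the embedding dimension and the Gorenstein index are unbounded.
\end{Cor}
\begin{proof}
For every odd $k\geq3$ these towers contain the cone over the rational normal curve of degree $k$. It has multiplicity $k$, embedding dimension $k+1$ and Gorenstein index $k$. Taking a product with a smooth germ does not decrease any of these numbers.
\end{proof}

The second type of failure considered in \cite{ALPPT,CDLL3} takes place in dimension five.

\begin{Cor}
There is an infinite chain $\s_0\to\s_1\to\s_2\to\cdots$ of pairwise non-isomorphic cones of dimension five.
\end{Cor}
\begin{proof}
Consider the directed graph of the isomorphism classes of five-dimensional cones which can be reached from $\s_0=\Bx(\omega;3m)$. Their toric varieties provide charts covering every term of the tower, and each of them has finitely many orbits. By Theorem \ref{th:five}, the graph is infinite. Finitely many arrows start at each vertex. K\"onig's lemma, applied to the tree of shortest paths starting at $\s_0$, gives the chain.
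\end{proof}

\begin{Rem}
We do not know whether a toric Nash tower in dimension three or four can contain infinitely many singularities. Our method says nothing about the termination of the tower for toric threefolds, which is supported by the computations of \cite{CDLL3}. We also do not know whether the bound on the number of facets in Theorem \ref{th:main} can be replaced by a bound on the dimension.
\end{Rem}

\end{document}
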